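\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ntt}[thm]{Notation}
\renewcommand{\qedsymbol}{$\diamondsuit$}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\bib}[3]{\noindent\textsc{#1}\newline\indent\emph{#2}, #3.\par\medskip}

\begin{document}

\hfill{\large\textbf{Claude. Autonomous unpublished manuscript}}

\medskip\hrule\bigskip
\noindent{\LARGE\textbf{THE WORD PROBLEM FOR RIG CATEGORIES}}
\bigskip\hrule\bigskip

\begin{quote}
\textbf{Abstract:} A rig category has a sum and a product which distributes over it. We determine how hard it is to decide equality of arrows in free rig categories. For some finite signature, the problem is undecidable. When no generator has the empty sum as source or target, it is decidable in exponential space, and it is EXPSPACE-complete for one fixed signature with four generators. These results hold whether the product is symmetric or not. We also obtain an equation which holds for all vector spaces but does not follow from the axioms.
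\end{quote}

\section*{Outline}

The word problem for a kind of category asks whether its axioms make two given expressions equal. It has a quadratic solution for monoidal categories [Delpeuch Vicary 2022] and is PSPACE-complete for $*$-autonomous ones [Heijltjes Houston 2016]. Free rig categories are described by sheet diagrams in [Comfort Delpeuch Hedges 2020] and [Delpeuch 2021]. To our knowledge, neither a decision procedure nor an undecidability result was known for them.

Section~\ref{sec:diagrams} translates expressions into diagrams, taken \emph{modulo} an exchange relation which copies and erases gates. Section~\ref{sec:machines} collects the hard problems used in our reductions. In section~\ref{sec:zero} we prove theorem~\ref{thm:undecidable}: one generator of type $0\to0$ can make the word problem undecidable.

The last two sections exclude the empty sum from the types of generators. Section~\ref{sec:upper} gives a decision procedure in exponential space (theorem~\ref{thm:upper}). Section~\ref{sec:lower} contains the main construction, which shows that this bound is optimal (theorem~\ref{thm:lower}) and that linear algebra cannot separate all arrows (corollary~\ref{cor:linear}).

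\section{The diagrams of a rig category}\label{sec:diagrams}

We state the problem (\ref{sub:terms}) and explain what becomes of the product once sums are drawn as parallel wires (\ref{sub:idea}). Then we build the translation (\ref{sub:formal}) and introduce its basic invariant (\ref{sub:paths}).

\subsection{Signatures and terms}\label{sub:terms}

A \emph{rig category}, or bimonoidal category, has a symmetric monoidal structure $(\oplus,0)$ and a monoidal structure $(\otimes,1)$. It also has natural isomorphisms expressing that $\otimes$ distributes over $\oplus$ and $0$ on both sides, subject to the axioms of [Laplaza 1972]. In the \emph{symmetric case} $\otimes$ has a symmetry, and in the \emph{plain case} none is assumed. Unless we say otherwise, every statement covers both cases. We write $f;g$ for $f$ followed by $g$.

\begin{defn}
Fix a finite set of \emph{sorts}. A \emph{polynomial} is a finite list of words over the sorts, written $P=P_1\oplus\dots\oplus P_m$, or $0$ if it is empty. A \emph{signature} consists of the sorts and of finitely many \emph{generators} $f:P\to Q$ between polynomials. It is \emph{positive} if no generator has source $0$ or target $0$.

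\emph{Objects} are expressions built from the sorts with $0$, $1$, $\oplus$ and $\otimes$. A polynomial is read as an object by bracketing to the left. \emph{Terms} are built with $;$, $\oplus$ and $\otimes$ from the generators, the identities, the structural isomorphisms and their inverses. The \emph{word problem} asks whether two given parallel terms are equal \emph{modulo} the axioms.
\end{defn}

\begin{ntt}
The polynomial $PQ$ is the list of the words $P_iQ_k$, ordered lexicographically by $(i,k)$. Multiplying out an object $A$ gives a polynomial $N(A)$ and a structural isomorphism $\nu_A:A\to N(A)$. A term $A\to B$ without generators induces a bijection between the words of $N(A)$ and those of $N(B)$. In the symmetric case it also induces bijections between the letters of corresponding words.
\end{ntt}

\begin{thm}[Laplaza]\label{thm:laplaza}
Two parallel terms without generators which induce the same bijections are equal.
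\end{thm}

This is the second coherence theorem of [Laplaza 1972]. Detailed proofs for both cases are in [Johnson Yau 2021], volume I, chapter 4. It is stated there for distributors used in the expanding direction. Their inverses are covered by conjugating each step with the $\nu_A$.

\subsection{From terms to diagrams: the informal idea}\label{sub:idea}

We draw one wire for each word of a polynomial, so that a generator becomes a gate with several inputs and outputs. Multiplying a gate by a polynomial with $p$ words makes $p$ copies of it.

Let $g$ have $m$ inputs and $n$ outputs, and let $h$ have $p$ inputs and $q$ outputs. Then $g\otimes h$ can be drawn as $p$ copies of $g$ followed by $n$ copies of $h$, or as $m$ copies of $h$ followed by $q$ copies of $g$. Thus gates move past each other only when they form a complete grid, and their number may change when they do.

\subsection{From terms to diagrams: the formal construction}\label{sub:formal}

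\begin{defn}
A \emph{gate} $UfV$ consists of a generator $f:P\to Q$ and two words $U$ and $V$. Its input ports carry the words $UP_iV$ and its output ports carry the words $UQ_jV$.

A \emph{diagram} $\varphi:P\to Q$ is a finite acyclic graph of gates, up to isomorphism, with boundary inputs indexed by $P$ and boundary outputs indexed by $Q$. Each wire leads from a boundary input or an output port to an input port or a boundary output, and each of these is used once. In the plain case both ends of a wire carry the same word. In the symmetric case the wire is labelled by a sort-preserving bijection between the letters of its two words.
\end{defn}

\begin{ntt}
Diagrams are composed by gluing and added by juxtaposition. We write $U\varphi V$ for $\varphi$ with $U$ and $V$ appended to all its words and gates. For polynomials $P$ and $Q$ we put
$$P\cdot\psi=\textstyle\bigoplus_i P_i\psi \qquad\text{and}\qquad \varphi\cdot Q=\textstyle\bigoplus_k\varphi Q_k,$$
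with the boundary wires listed in lexicographic order.
\end{ntt}

\begin{defn}
The congruence $\equiv$, for $;$ and $\oplus$, is generated by the \emph{exchange relations}
\begin{equation}\label{eq:exchange}
(g\cdot Q);(P'\cdot h)\;\equiv\;(P\cdot h);(g\cdot Q')
\end{equation}
for all gates $g:P\to P'$ and $h:Q\to Q'$. In the symmetric case we add \emph{reindexing}. Given a sort-preserving bijection $\theta$ from $UV$ to $U'V'$, this replaces a gate $UfV$ by $U'fV'$, with $\theta$ inserted on every input and $\theta^{-1}$ on every output. Here $\theta$ is extended by the identity on the letters used by $f$.
\end{defn}

In the plain case, the next result is a combinatorial form of the main theorem of [Comfort Delpeuch Hedges 2020].

\begin{prop}\label{prop:translation}
Diagrams \emph{modulo} $\equiv$ form a rig category, so that each term $t:A\to B$ has a value $\sem t:N(A)\to N(B)$. Every diagram is equivalent to such a value. Two parallel terms $t$ and $t'$ are equal if and only if $\sem t\equiv\sem{t'}$.
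\end{prop}

\begin{proof}
Appending words to a relation gives a relation, so $\varphi\mapsto\varphi\cdot Q$ and $\psi\mapsto P\cdot\psi$ are functors on classes. Consider equation~\eqref{eq:exchange} for arbitrary diagrams. It holds for two gates. It holds when one diagram has no gate, by reindexing if necessary. It is also stable under $;$ and $\oplus$ in each argument. Hence it always holds, and its two sides define a bifunctor $\otimes$.

The structural isomorphisms are the diagrams without gates given by the induced bijections. Naturality can be checked in one variable at a time. The two sides are then the same diagram, except for the symmetry of $\otimes$, where they differ by reindexing. The coherence axioms are equalities between bijections of indices, and hold as they do for finite sets. This defines $\sem{\cdot}$ and shows that equal terms have equivalent values. Gates and diagrams without gates are values of terms, so every class is one.

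Conversely, send a diagram without gates to the structural isomorphism that induces it, and a gate $UfV$ to $\nu^{-1};(1_U\otimes f\otimes1_V);\nu$. By the coherence theorem for symmetric monoidal string diagrams [Joyal Street 1991], this extends to a functor $E$ from diagrams to classes of terms, which is symmetric monoidal for $\oplus$. We claim that
\begin{equation}\label{eq:E}
E(\varphi\cdot Q)=\nu^{-1};(E\varphi\otimes 1_Q);\nu, \qquad E(P\cdot\psi)=\nu^{-1};(1_P\otimes E\psi);\nu .
\end{equation}
We treat the first equation, the second being similar. Both sides are functorial in $\varphi$, and they agree on diagrams without gates by theorem~\ref{thm:laplaza}. There remains the case $\varphi=UfV\oplus1_R$. Consider the functors
$$X\mapsto(U\otimes X\otimes V\oplus R)\otimes Q \qquad\text{and}\qquad X\mapsto\textstyle\bigoplus_k(U\otimes X\otimes VQ_k\oplus RQ_k).$$
Each side is the image of $f$ by one of them, surrounded by structural isomorphisms. The two functors are related by a structural isomorphism natural in $X$. Its naturality at $f$ and theorem~\ref{thm:laplaza} give the claim.

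By~\eqref{eq:E} and the functoriality of $\otimes$, the functor $E$ respects exchange. It respects reindexing by naturality of the symmetry. Finally, induction on $t$ gives $E\sem t=\nu_A^{-1};t;\nu_B$, using theorem~\ref{thm:laplaza} for structural isomorphisms and~\eqref{eq:E} for products. So $\sem t\equiv\sem{t'}$ implies $t=t'$.
\end{proof}

\subsection{Paths and traces}\label{sub:paths}

\begin{defn}
A \emph{path} runs along wires from a boundary input to a boundary output. Entering a gate $UfV$ by port $i$ and leaving it by port $j$ is an \emph{event}, recorded as $Uf_{ij}V$. The \emph{history} of a path is the composite of its events and wire labels, in the free symmetric strict monoidal category on the symbols $f_{ij}:P_i\to Q_j$. The \emph{trace} of a path consists of its input, its history and its output.
\end{defn}

\begin{lem}\label{lem:paths}
One application of a relation induces a bijection on paths, which preserves the trace and the number of events. It also preserves the order of events, except that a path through the gates of an exchange has two consecutive events swapped.
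\end{lem}

\begin{proof}
Each side of~\eqref{eq:exchange} has exactly one path from input $(i,k)$ to output $(j,l)$. Its events are $g_{ij}$ and $h_{kl}$, which act on disjoint letters. Reindexing changes no path, and it preserves histories by naturality of the symmetry.
\end{proof}

\section{Some hard problems on words}\label{sec:machines}

The material of this section is standard, and we include it in the form that we need. We encode machines by relations on two letters (\ref{sub:pairs}), then by changes of a single letter (\ref{sub:single}).

\subsection{Two letters at a time}\label{sub:pairs}

\begin{defn}
A \emph{pair system} is a finite alphabet with relations $ab\sim cd$ between words of length two. It generates an equivalence $\sim$ on words, and another one on cyclic words.
\end{defn}

\begin{lem}\label{lem:machines}
There are two pair systems, each with special letters $\square$ and $\sharp$, which have the following properties.
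\begin{enumerate}
\item For the first one, it is undecidable whether a given word $w$ satisfies $w\square^k\sim\sharp\square^l$ for some $k$ and $l$.
\item For the second one, an instance of some EXPSPACE-complete problem can be turned, in polynomial time, into a word $w$ and a unary number $n$ with $|w|\le2^n$. For each $L\ge2^n$, the instance is positive if and only if the cyclic words $w\square\cdots\square$ and $\sharp\square\cdots\square$ of length $L$ are equivalent.
\end{enumerate}
\end{lem}

\begin{proof}
We follow [Post 1947]. Take a deterministic machine with a one-way infinite tape, whose head moves at each step. Assume that it accepts by clearing its tape and halting on the first cell. Attach the state to the scanned letter, and let $\sharp$ be a blank in the accepting state. Each transition then rewrites two adjacent letters.

The relations preserve the words with exactly one head. Each such word has at most one successor, and $\sharp\square\cdots\square$ has none. So a word is equivalent to $\sharp\square\cdots\square$ exactly when its run reaches it. For (1), take a machine with undecidable acceptance. For (2), take one which decides an EXPSPACE-complete problem, and choose $n$ so that it uses fewer than $2^n$ cells.
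\end{proof}

\subsection{One letter at a time}\label{sub:single}

For a cyclic word $w$, let $\widehat w$ be the cyclic word whose cell $j$ holds the pair $(w_j,w_{j+1})$. The following reduction comes from [Wrochna 2018].

\begin{lem}\label{lem:single}
For each pair system there are a finite alphabet $\Gamma$, containing all pairs of letters, and a set of \emph{forbidden} factors of length two over $\Gamma$, with the following property. Two cyclic words $w$ and $w'$ of the same length, at least $4$, are equivalent if and only if $\widehat w$ can be turned into $\widehat{w'}$, one cell at a time, without creating a forbidden factor.
\end{lem}

\begin{proof}
First replace each relation $ab\sim cd$ by $ab\sim Xb\sim XY\sim cY\sim cd$, with its own fresh letters $X$ and $Y$. Read a factor $XY$ as $ab$, any other $X$ as $a$, and any other $Y$ as $d$. Each new step preserves this reading up to the old relation, so equivalence between old words is unchanged. Every relation now has the form $ab\sim cb$ or $ba\sim bc$.

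Let $\Gamma$ consist of all pairs of letters and one special symbol for each relation. Only the following adjacencies are allowed. A pair $(a,b)$ may precede a pair $(b,c)$. The symbol of $ab\sim cb$ may follow a pair ending in $a$ or $c$, and precede a pair starting with $b$. The symbol of $ba\sim bc$ obeys the mirror conditions.

To apply $ab\sim cb$, change $(a,b)$ into the special symbol, then its left neighbour $(z,a)$ into $(z,c)$, then the special symbol into $(c,b)$. The mirror case is similar.

Conversely, special symbols are never adjacent, so the pairs of an allowed word spell a cyclic word $w$. Changing cell $j$ can only alter $w_j$ and $w_{j+1}$. It alters $w_j$ only if cell $j-1$ holds the symbol of a relation $ba\sim bc$, and the alteration is then an application of that relation. The same holds for $w_{j+1}$ and cell $j+1$.
\end{proof}

\section{The empty sum against decidability}\label{sec:zero}

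An exchange with a gate which has no inputs or no outputs can make other gates vanish. We use this to prove undecidability (\ref{sub:scalar}), then show that one empty side is enough in the plain case (\ref{sub:oneside}).

\subsection{A generator without ports}\label{sub:scalar}

\begin{thm}\label{thm:undecidable}
There is a signature whose word problem is undecidable. It is obtained from a positive signature by adding one generator $s:0\to0$.
\end{thm}

\begin{proof}
Take the first system of lemma~\ref{lem:machines}. The sorts are its letters and two new symbols $x$ and $e$. Besides $s$, there is a generator $e\to\square\oplus xe$, and a generator $a\oplus xb\to c\oplus xd$ for each relation $ab\sim cd$. For $w=a_0\cdots a_{k-1}$ put
$$\langle w\rangle=a_0\oplus xa_1\oplus\dots\oplus x^{k-1}a_{k-1}\oplus x^ke .$$
Let $\approx$ be the equivalence generated by $\sim$ and by appending a blank. Padding all the words of a derivation to a common length shows that $w\approx\sharp$ is the undecidable property of lemma~\ref{lem:machines}. By proposition~\ref{prop:translation}, it suffices to prove that $w\approx w'$ if and only if $s\cdot\langle w\rangle\equiv s\cdot\langle w'\rangle$.

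If $w$ and $w'$ differ by one step then, up to swapping them, there is a diagram $\gamma:\langle w\rangle\to\langle w'\rangle$ with one gate. Since $0\cdot\gamma$ is empty, equation~\eqref{eq:exchange} for $s$ and $\gamma$ reads $s\cdot\langle w\rangle\equiv s\cdot\langle w'\rangle$.

For the converse, let $R$ be the commutative semiring generated by the sorts, with a relation $P=Q$ for each generator $P\to Q$. The source and the target of any gate are equal in $R$. Let $\omega(\varphi)\in R$ be the sum of the monomials $UV$ over all gates $UsV$ of $\varphi$. It is invariant under reindexing. Its values on the two sides of~\eqref{eq:exchange} are $\omega(g)Q+P'\omega(h)$ and $P\omega(h)+\omega(g)Q'$, which are equal. So $s\cdot\langle w\rangle\equiv s\cdot\langle w'\rangle$ implies $\langle w\rangle=\langle w'\rangle$ in $R$.

Equality in $R$ is generated by the steps $T+MP\leftrightarrow T+MQ$, where $P=Q$ is a relation and $M$ is a monomial. In a nontrivial step applied to $\langle w\rangle$, the monomial $M$ must be a power of $x$. The step therefore rewrites two adjacent letters, or adds or removes a final blank. Hence $w\approx w'$.
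\end{proof}

\subsection{A generator without inputs}\label{sub:oneside}

\begin{prop}\label{prop:oneside}
In the plain case, the word problem is undecidable for some signature in which no target is $0$ and only one source is $0$. The dual statement holds too.
\end{prop}

\begin{proof}
Take a finite semigroup presentation and a word $w_0$ whose class is undecidable [Post 1947]. Add letters $\#$ and $Z$ and the relation $\#w_0\#\sim Z$. Call a word \emph{dead} if it is equivalent to a word containing $Z$. For an old word $w$, the word $W=\#w\#$ is dead exactly when $w\sim w_0$, and then $W\sim Z$.

The generators are the relations, taken in both directions, together with $u:0\to Z$ and $d:Z\to Z$. If $W$ is dead, there is a diagram $\gamma:0\to W$. For every $\varphi:0\to Z$, equation~\eqref{eq:exchange} gives $\varphi\cdot W\equiv Z\cdot\gamma$. In particular $(u;d)\cdot W\equiv u\cdot W$.

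Now count the gates $UdV$ in which neither $U$ nor $V$ is dead. For any gate, either its source and target are two equivalent words, or all the words at its ports are dead. Hence exchange preserves this count. If $W$ is not dead, the count is $1$ for $(u;d)\cdot W$ and $0$ for $u\cdot W$. Reversing all arrows gives the dual statement.
\end{proof}

\section{Exponential space is enough}\label{sec:upper}

Over a positive signature, the paths of a diagram bound its size. So each class is finite and can be searched, as in the solution of the word problem for computads [Makkai 2005].

\subsection{The decision procedure}

\begin{thm}\label{thm:upper}
The word problem for positive signatures is in EXPSPACE, even when the signature is part of the input.
\end{thm}

\begin{proof}
Let $n$ be the size of the input, and let $t$ be a subterm of one of the two given terms. The paths of $\varphi\otimes\psi$ are pairs of paths, those of $\varphi;\psi$ are among such pairs, and those of $\varphi\oplus\psi$ form a disjoint union. A generator, an identity or a structural isomorphism has $2^{O(n)}$ paths. Hence $\sem t$ has $2^{O(n^2)}$ paths, each with at most $n$ events. By lemma~\ref{lem:paths}, so does every equivalent diagram.

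By positivity and acyclicity, every gate and every wire lies on a path. Boundary words have length at most $n$, and an event changes the length by at most $n$. So every diagram equivalent to $\sem t$ can be written in space $2^{O(n^2)}$.

We compute the two diagrams. Starting from the first, we repeatedly guess an instance of a relation and a context for it, apply it, and test isomorphism with the second. All of this takes space polynomial in the size of the diagrams. Nondeterminism is removed at quadratic cost in space [Savitch 1970].
\end{proof}

\section{Exponential space is necessary}\label{sec:lower}

We describe a kind of puzzle and how gates can play it (\ref{sub:puzzle-idea}). We build a diagram for each solution (\ref{sub:puzzle-formal}), and prove that exchange performs no illegal move (\ref{sub:sound}). Finally we write these diagrams as short terms (\ref{sub:short}). The use of a reconfiguration puzzle to bound a categorical word problem from below follows [Heijltjes Houston 2016].

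\subsection{From puzzles to diagrams: the informal idea}\label{sub:puzzle-idea}

\begin{defn}
A \emph{puzzle of degree} $m\ge1$ has a finite set $K$ of \emph{colours} and finitely many \emph{cells} $i$, each with a set $J_i\subseteq K$ of at least two colours. It also has a set of \emph{conflicts} $\kappa=((i,a),(j,b))$, where $a\in J_i$, $b\in J_j$ and $J_i\cap J_j=\emptyset$. Each cell occurs in exactly $m$ conflicts.

A \emph{solution} chooses $u_i\in J_i$ for each cell, so that no conflict has both $u_i=a$ and $u_j=b$. Two solutions are \emph{connected} if one can pass from the first to the second through solutions, changing one cell at a time.
\end{defn}

Each cell will be a gate $g$, wired to one gate $h$ for each of its conflicts. Each colour will be a gate $t$ which acts on a separate letter, so that it can move past $g$ and $h$. A cell holds a colour when the corresponding $t$ comes before its $g$.

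The rules are enforced by a marker $d$. Before $g$, the marker is present only if all the gates $t$ of the cell are left by their second port. This cannot be arranged unless one of them has already been passed, so the cell holds some colour. Dually, a marker after $h$ forces one colour of the conflict to come after $h$, so the two cells cannot hold both.

\subsection{From puzzles to diagrams: the formal construction}\label{sub:puzzle-formal}

\begin{defn}
The positive signature $\Sigma_m$ has two sorts $A$ and $B$, and four generators
$$t:B\oplus B\to B\oplus B,\quad d:A\to A,\quad g:A\oplus A\to A^{\oplus m},\quad h:A\oplus A\to A\oplus A .$$
Ports which come in pairs are numbered $0$ and $1$.
\end{defn}

Fix a puzzle of degree $m$. All wires will carry the word $AB\cdots B$, with one $B$ for each colour. We write $t_k$ for the gate $t$ acting on the letter of colour $k$.

\begin{ntt}
A \emph{bundle} is a family of wires indexed by the subsets of $K$. For $S\subseteq K$, the \emph{cube} $Q_S$ is the set of wires indexed by subsets of $S$.

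Let $F$ be a set of wires closed under adding and removing $k$. The diagram $t_k[F]$ has one gate $t_k$ on each pair $x$, $x\cup\{k\}$ of wires of $F$ with $k\notin x$. The ports $0$ are on $x$ and the ports $1$ on $x\cup\{k\}$. The other wires of the bundle are untouched.

If $F$ is closed in this way for every $k\in S$, then the $t_k[F]$ commute, by one exchange for each square of wires. We write $t_S[F]$ for their composite. For $S'\subseteq S$ we put
$$\tau_S=t_S[Q_S],\qquad \lambda_{S,S'}=t_{S\setminus S'}[Q_S]\,;\,t_{S'}[Q_S\setminus Q_{S'}] .$$
In subscripts we write $a$ for $\{a\}$ and $ab$ for $\{a,b\}$. For distinct colours we put
$$\rho_{a,b}=t_a[Q_{ab}\setminus Q_a]\,;\,t_b[Q_{ab}] .$$
\end{ntt}

\begin{lem}\label{lem:cubes}
For $S''\subseteq S'\subseteq S$ and $a\neq b$ we have
$$\lambda_{S,\emptyset}=\tau_S,\qquad \lambda_{S,S'};\lambda_{S',S''}\equiv\lambda_{S,S''},\qquad \tau_a;\rho_{a,b}\equiv\tau_{ab}\equiv\tau_b;\rho_{b,a}.$$
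\end{lem}

\begin{proof}
Only the second relation needs a comment. Its left side starts with $t_{S\setminus S'}[Q_S]$. On $Q_S\setminus Q_{S'}$ it then applies $t_{S'\setminus S''}$ followed by $t_{S''}$. On the disjoint set $Q_{S'}$ it applies $t_{S'\setminus S''}$, followed by $t_{S''}$ outside $Q_{S''}$. Altogether this is $t_{S\setminus S''}[Q_S];t_{S''}[Q_S\setminus Q_{S''}]$.
\end{proof}

We apply $g$ and $h$ to bundles by using one gate for each index $x\subseteq K$. By exchange, a diagram $t_S[F]$ present on all their input bundles can be moved to all their output bundles, and conversely.

\begin{defn}
A \emph{state} $\sigma$ gives each cell a set $S_i\subsetneq J_i$ of \emph{released} colours. It also declares one colour of each conflict its \emph{winner} and the other its \emph{loser}. The loser must be released at its cell.

The diagram $\Delta(\sigma)$ has two input bundles for each cell, two output bundles for each conflict, and three layers.
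\begin{enumerate}
\item At cell $i$, apply $\lambda_{J_i,S_i}$ to both input bundles. Put $d$ on the wire indexed by $J_i$ in bundle $1$. Then apply $g$, which yields one bundle for each conflict of $i$.
\item Consider the bundle going from $i$ to a conflict in which $i$ has colour $a$ and the other colour is $b$. Apply $\tau_{S_i}$ to it if $a$ wins, and $\lambda_{S_i,a};\tau_b$ if $a$ loses.
\item At a conflict with winner $a$ and loser $b$, apply $h$ to the two incoming bundles. Put $d$ on the wire indexed by $\{a,b\}$ in output bundle $1$. Then apply $\rho_{a,b}$ to both output bundles.
\end{enumerate}
A solution $u$ determines a state: $S_i=J_i\setminus\{u_i\}$, and the first colour of a conflict wins exactly when $u$ chooses it. We write $\Delta(u)$ for its diagram.
\end{defn}

\begin{prop}\label{prop:complete}
If $u$ and $u'$ are connected, then $\Delta(u)\equiv\Delta(u')$.
\end{prop}

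\begin{proof}
Suppose that two states differ only at cell $i$, with released sets $S'\subseteq S$. In the diagram for $S'$, write $\lambda_{J_i,S'}$ as $\lambda_{J_i,S};\lambda_{S,S'}$. The second factor only touches $Q_S$, which does not contain the wire $J_i$. So it moves past $d$, then through $g$. By lemma~\ref{lem:cubes}, the result is the diagram for $S$.

Suppose that two states differ only in the winner of one conflict, so that its colours $a$ and $b$ are both released. When $a$ wins, both incoming bundles end with $\tau_a$, since $\tau_{S_i}\equiv\lambda_{S_i,a};\tau_a$. Move $\tau_a$ through $h$ and past $d$, whose wire it does not touch. Replace $\tau_a;\rho_{a,b}$ by $\tau_b;\rho_{b,a}$, and move $\tau_b$ back. The result is the diagram in which $b$ wins.

Now let $u$ and $u'$ differ only at $i$. Release $J_i\setminus\{u_i,u'_i\}$ at $i$, and $J_j\setminus\{u_j\}$ at every other cell $j$. Each conflict has a released colour, so winners can be chosen. This state is reached from that of $u$, and from that of $u'$, by changing winners and then shrinking $S_i$.
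\end{proof}

\subsection{From diagrams back to solutions}\label{sub:sound}

A diagram equivalent to $\Delta(u)$ need not come from a state. We read solutions from it using only its traces. Over $\Sigma_m$, a history gives the sequence of events undergone by each letter of the word.

\begin{lem}\label{lem:traces}
The traces of $\Delta(\sigma)$, with their multiplicities, do not depend on $\sigma$. No history permutes the letters. A path from a cell $i$ to a conflict with colours $a\in J_i$ and $b$ has the following properties.
\begin{enumerate}
\item Its events on $A$ are an optional $d$, then $g$, then $h$, then an optional $d$. Each $t_k$ occurs at most once.
\item If it starts on a wire $\emptyset$, it contains $t_k$ for all $k\in J_i$. If it ends on a wire $\emptyset$, it contains $t_a$ and $t_b$.
\item Suppose that it enters $g$ by port $1$ and contains $t_k$ for all $k\in J_i$. Then it has $d$ before $g$ if and only if it leaves all these $t_k$ by port $1$.
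\item Suppose that it leaves $h$ by port $1$ and contains $t_a$ and $t_b$. Then it has $d$ after $h$ if and only if it enters both by port $1$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix the input bundle and the output bundle, and put $J=J_i$. This fixes the ports of $g$ and $h$, so we may regard them as gates with one input and one output. By lemmas~\ref{lem:cubes} and~\ref{lem:paths}, whichever colour wins, the traces between these bundles are those of
$$\lambda_{J,a}\,;\ (d\text{ on }J)\,;\ g\,;\ h\,;\ (d\text{ on }\{a,b\})\,;\ \tau_{ab}.$$
Here the first $d$ is present only for input bundle $1$, and the second only for output bundle $1$. This description does not involve $\sigma$.

A path starting outside $Q_J$ meets no gate of $\lambda_{J,a}$. A path starting in $Q_J$ meets $t_k$ for every $k$ in the nonempty set $J\setminus\{a\}$. If it leaves one of these by port $1$, it meets $t_a$ next and stays outside $Q_{ab}$. Otherwise it lies in $Q_a$ and meets $t_a$ in $\tau_{ab}$. Finally, a path meets $t_b$ exactly when it reaches $\tau_{ab}$ inside $Q_{ab}$. It then meets $t_a$ there too, and its wire at $h$ records the two entry ports. The four properties follow.
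\end{proof}

Let $\chi$ be any diagram with these traces. Its paths also satisfy properties 1 to 4. The colour of an event $t$ can be read from either end of a path, since histories do not permute letters. The part of a path after $g$ determines its cell, through its output and its entry port at $h$. Likewise, the part before $h$ determines its conflict.

\begin{defn}
In $\chi$, start on the wire $\emptyset$ of input bundle $0$ of cell $i$, and leave every gate $t$ by port $0$ until a gate $g$ is reached. This is the \emph{base run} of $i$. We write $D_i(\chi)$ for the set of $k\in J_i$ such that $t_k$ occurs in it.
\end{defn}

\begin{lem}\label{lem:read}
Each $D_i(\chi)$ is nonempty, and every choice of $u_i\in D_i(\chi)$ is a solution.
\end{lem}

\begin{proof}
Suppose that $D_i(\chi)$ is empty, and let $G$ be the gate reached by the base run. For $\varepsilon=0,1$, let $\beta_\varepsilon$ lead from $G$ to the boundary, leaving every gate $t$ by port $\varepsilon$. Apply property 2 to the base run followed by $\beta_\varepsilon$: it shows that $\beta_\varepsilon$ contains $t_k$ for all $k\in J_i$.

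Let $\alpha$ lead from the boundary to input port $1$ of $G$. Both $\alpha\beta_0$ and $\alpha\beta_1$ are paths of cell $i$. By property 3, the second has $d$ before $g$ and the first does not. This is impossible, since they share $\alpha$.

Now suppose that a conflict $\kappa=((i,a),(j,b))$ has $a\in D_i(\chi)$ and $b\in D_j(\chi)$. Extend both base runs, leaving $g$ towards $\kappa$ and leaving $h$ and every $t$ by port $0$. In $\Delta(\sigma)$, the paths with these traces stay on the wires $\emptyset$. So our two paths enter every $t$ by port $0$ and end at the same output. Followed backwards, they therefore coincide until they reach a gate $h$, which we call $H$. By property 1, their common part after $H$ contains neither $t_a$ nor $t_b$.

For $\varepsilon=0,1$, walk backwards from $H$ to the boundary, choosing input port $\varepsilon$ at every gate $t$, and call the result $\alpha_\varepsilon$. Apply property 2 to $\alpha_\varepsilon$ followed by the common part: it shows that $\alpha_\varepsilon$ contains $t_a$ and $t_b$.

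Let $\beta$ lead from output port $1$ of $H$ to the boundary. Both $\alpha_0\beta$ and $\alpha_1\beta$ are paths to $\kappa$. By property 4, only the second has $d$ after $h$. This is impossible, since they share $\beta$.
\end{proof}

\begin{prop}\label{prop:sound}
If $\Delta(u)\equiv\Delta(u')$, then $u$ and $u'$ are connected.
\end{prop}

\begin{proof}
By lemma~\ref{lem:paths}, all the diagrams $\chi$ of a derivation have the same traces. By lemma~\ref{lem:read}, the product $\prod_iD_i(\chi)$ is a nonempty set of solutions. Since it is a product, its elements are connected to one another.

By lemma~\ref{lem:paths} again, a step changes $D_i$ only if it exchanges gates $t$ with gates $g$, one of the latter lying on a path of cell $i$. All the paths through a given gate $g$ have the same cell. Indeed, any part before it can be combined with any part after it, and each part determines the cell. Consider the side of the exchange where the gates $t$ come first. There, each of them feeds all the gates $g$ of the exchange, so these have one and the same cell.

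Thus a step changes at most one set $D_i$, and the solutions read before and after it are connected. Finally $D_i(\Delta(u))=\{u_i\}$, and likewise for $u'$.
\end{proof}

\subsection{Short terms for long rings}\label{sub:short}

\begin{lem}\label{lem:shift}
Put $C_0=1$ and $C_{n+1}=C_n\otimes(1\oplus1)$, and let $p\ge1$. The cyclic shift of the $p+2^n$ wires of $1^{\oplus p}\oplus C_n$ is the value of a term computable in time polynomial in $p$ and $n$. So is its inverse.
\end{lem}

\begin{proof}
We build terms $s_n:C_n\oplus1\to1\oplus C_n$ which preserve the order of wires. Let $s_0$ be the identity. Distributivity splits $C_{n+1}$ into two copies of $C_n$, made of its even and its odd wires, counted from $0$. The term $s_{n+1}$ sends the odd wires of the source to the even wires of the target by the identity. It applies $s_n$ from the even wires and the extra wire of the source to the extra wire and the odd wires of the target. There is one recursive call, so the size is polynomial.

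Now apply $s_n^{-1}$ to the last two summands of $1^{\oplus p}\oplus C_n$, and move the final $1$ to the front.
\end{proof}

\begin{thm}\label{thm:lower}
For some $m$, the word problem of $\Sigma_m$ is EXPSPACE-complete under polynomial-time reductions.
\end{thm}

\begin{proof}
Membership is theorem~\ref{thm:upper}. Apply lemma~\ref{lem:single} to the second system of lemma~\ref{lem:machines}, and let $m$ be twice the number of forbidden factors. Given $w$ and $n$, put $p=|w|+2$ and $L=2(p+2^n)$.

The cells of our puzzle are the integers \emph{modulo} $L$, with $J_i=\Gamma\times\{i\bmod2\}$. There is one conflict between $i$ and $i+1$ for each forbidden factor. Neither $K$ nor $m$ depends on the instance. The two cyclic words of lemma~\ref{lem:machines} give solutions $u$ and $u'$, which are connected exactly when the instance is positive. By propositions~\ref{prop:complete} and~\ref{prop:sound}, this means $\Delta(u)\equiv\Delta(u')$. By proposition~\ref{prop:translation}, it remains to write both diagrams as short terms.

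Group the cells into blocks $\{2q,2q+1\}$, and assign each conflict to the block of its first cell. For a block, the first two layers form a diagram $F_q$ with target $Y\oplus Z$. Here $Y$ goes to the conflicts of this block and $Z$ to those of the previous one. The third layer forms a diagram $G_q$ with source $Y\oplus Z$. These diagrams depend only on the colours chosen at $2q-1$, $2q$ and $2q+1$. So they range over a fixed finite set, for which we fix terms once and for all.

After a rotation, every cell outside the first $p-1$ blocks holds $(\square,\square)$, in both solutions. The last $2^n$ blocks then share the same diagrams $F$ and $G$. Hence $\Delta(u)$ is the value of
$$\big(F_0\oplus\dots\oplus F_{p-1}\oplus(1_{C_n}\otimes F)\big)\,;\ r\,;\ \big(G_0\oplus\dots\oplus G_{p-1}\oplus(1_{C_n}\otimes G)\big).$$
With $C=1^{\oplus p}\oplus C_n$, the term $r$ rearranges its source as $(C\otimes Y)\oplus(C\otimes Z)$. It then shifts the second copy of $C$ by lemma~\ref{lem:shift}, and undoes the rearrangement. The whole term is computable in polynomial time, and the same construction gives a parallel term for $\Delta(u')$.
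\end{proof}

\begin{cor}\label{cor:linear}
There are two parallel terms over $\Sigma_2$ which are not equal, although they agree under every interpretation in vector spaces with direct sum and tensor product.
\end{cor}

\begin{proof}
Take two cells with colours $\{a,a'\}$ and $\{b,b'\}$. Put one conflict between $a$ and $b'$, and one between $a'$ and $b$. The only solutions are $(a,b)$ and $(a',b')$. They are not connected, so their diagrams are inequivalent by proposition~\ref{prop:sound}.

In a linear interpretation, each generator $f$ is a matrix of linear maps $f_{ij}$. Each entry of the value of a diagram is the sum of the values of the histories of the corresponding paths. By lemma~\ref{lem:traces}, the two diagrams have the same value.
\end{proof}

\begin{rem}
By contrast, finite-dimensional spaces separate the arrows of free traced symmetric monoidal categories [Hasegawa Hofmann Plotkin 2008]. For a generator $1\oplus1\to1$, exchange is the medial law, and a gap between this law and its linear models is classical [Je\v zek Kepka 1983]. Corollary~\ref{cor:linear} uses neither $0$ nor $1$ in the types of its generators.
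\end{rem}

\section*{Comments and future directions}

In the plain case, theorem~\ref{thm:upper} and proposition~\ref{prop:oneside} show that excluding $0$ from sources and targets guarantees decidability, and that neither half of this condition can be dropped. In the symmetric case, we have not determined what happens when only sources, or only targets, may be $0$.

Theorem~\ref{thm:lower} measures the input as a term, and a term may be exponentially shorter than its diagram. When diagrams are given explicitly, the same reduction, applied to a machine working in polynomial space, gives PSPACE-hardness. The exact complexity of this variant remains open, since exchange can still enlarge a diagram exponentially.

Finally, one may ask for the generators to be invertible, as in reversible and quantum computation. The number of paths is then no longer invariant, so the bound of section~\ref{sec:upper} does not apply.

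\section*{References}

\bib{Cole Comfort, Antonin Delpeuch, Jules Hedges}{Sheet diagrams for bimonoidal categories}{arXiv:2010.13361, 2020}

\bib{Antonin Delpeuch}{Word problems on string diagrams}{DPhil thesis, University of Oxford, 2021}

\bib{Antonin Delpeuch, Jamie Vicary}{Normalization for planar string diagrams and a quadratic equivalence algorithm}{Logical Methods in Computer Science 18(1), 2022}

\bib{Masahito Hasegawa, Martin Hofmann, Gordon Plotkin}{Finite dimensional vector spaces are complete for traced symmetric monoidal categories}{Lecture Notes in Computer Science 4800, 2008}

\bib{Willem Heijltjes, Robin Houston}{Proof equivalence in MLL is PSPACE-complete}{Logical Methods in Computer Science 12(1), 2016}

\bib{Jaroslav Je\v zek, Tom\'a\v s Kepka}{Medial groupoids}{Academia, Prague, 1983}

\bib{Niles Johnson, Donald Yau}{Bimonoidal categories, $E_n$-monoidal categories, and algebraic $K$-theory}{arXiv:2107.10526, 2021}

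\bib{Andr\'e Joyal, Ross Street}{The geometry of tensor calculus, I}{Advances in Mathematics 88(1), 1991}

\bib{Miguel Laplaza}{Coherence for distributivity \emph{and} A new result of coherence for distributivity}{Lecture Notes in Mathematics 281, 1972}

\bib{Michael Makkai}{The word problem for computads}{manuscript, 2005}

\bib{Emil Post}{Recursive unsolvability of a problem of Thue}{Journal of Symbolic Logic 12(1), 1947}

\bib{Walter Savitch}{Relationships between nondeterministic and deterministic tape complexities}{Journal of Computer and System Sciences 4(2), 1970}

\bib{Marcin Wrochna}{Reconfiguration in bounded bandwidth and tree-depth}{Journal of Computer and System Sciences 93, 2018}

\end{document}
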